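\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{Baran metrics with polynomial Laplace eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider compact sets $E\subset\R^n$ whose Baran metric is Riemannian.
Piazzon conjectured that the orthogonal polynomials of the equilibrium measure
of such a set are eigenfunctions of the Laplace--Beltrami operator. He proved
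this for the ball and the simplex, and he asked whether the metric is always
Einstein.

We show that, in every dimension, the conjectured property holds only for
ellipsoids and simplices. No convexity, connectedness, or smoothness of the
boundary is assumed. If other measures and a drift are allowed, the sets which
occur are exactly the state spaces of Euclidean Jordan algebras. The answer to
the question on Einstein metrics is negative for each $n\ge2$. For $n\ge3$ the
solid circular cone is a counterexample to both statements.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{P}, Piazzon considers a question which relates pluripotential theory
to orthogonal polynomials (for the background, see \cite{B,BT,BLMR}). Let
$E\subset\R^n\subset\C^n$ be a non-empty compact set which is the closure of its
interior $E^\circ$. Its extremal function is
\[
 V(z)=V_E(z)=\sup\Big\{\tfrac1k\log|p(z)|\;:\;k\ge1,\ \deg p\le k,\ \|p\|_E\le1\Big\},
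\]
where $p$ runs over complex polynomials. As in \cite{P}, we assume that $E$ is
\emph{regular}, i.e., $V$ is continuous on $\C^n$. The \emph{equilibrium measure}
$\mu_E$ is $(dd^cV)^n$ normalized to have mass one. The \emph{Baran metric} is
\begin{equation}\label{eq:baran}
 \delta_E(x,v)=\limsup_{t\to0+}\frac{V(x+itv)}t,\qquad x\in E^\circ,\ v\in\R^n.
\end{equation}
One calls $E$ a \emph{Baran body} if $\delta_E(x,v)$ is the length $|v|_x$ of $v$
for a Riemannian metric $(g_{ij})$ of class $C^1$ on $E^\circ$. We then denote the
cometric by $g=(g^{ij})$ and the Laplace--Beltrami operator by $\Delta$.

Conjecture~1 of \cite{P} states that, for any Baran body, the orthonormal
polynomials of $\mu_E$ are eigenfunctions of $\Delta$. Question~1 of \cite{P} asks
whether the metric of a Baran body is necessarily Einstein. Both statements are
verified there for the ball and the simplex, which are the only examples in
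$\R^n$ given in that paper. It is also suggested there that one might add the
assumption that $\partial E$ is algebraic.

\begin{remark}
In dimension $1$ the segment $[-1,1]$ gives the Chebyshev polynomials. On the
other hand, the set $\{1\le|x|\le2\}$ is a Baran body with the cometric
$(x^2-1)(4-x^2)/x^2$, and its Laplacian does not preserve polynomials. So some
restriction on $E$ is needed, and the problem is to find the Baran bodies for
which the conjecture is true.
\end{remark}

In this paper (in \S\ref{sec:sol}) we solve this problem in any dimension:
\emph{the conjecture is true for $E$ if and only if $E$ is an ellipsoid or a
simplex} (Theorem~\ref{th:main}). In \S\ref{sec:ex} we answer the question on
Einstein metrics in the negative for all $n\ge2$. For $n\ge3$ the example is
convex and bounded by a quadric and a hyperplane. The conjecture is stated in
\cite{P} also for subsets of algebraic subvarieties of $\C^n$. Our examples refute
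it as stated, but our classification concerns only subsets of $\R^n$ with
non-empty interior.

It is convenient to treat a wider problem, in which the measure and the first
order part of the operator are free. Let $\cP_k$ be the space of real polynomials
of degree $\le k$. We call a probability measure $\mu$ on $E$ \emph{admissible} if:
\begin{itemize}
\item[(M1)] for each $\varepsilon>0$ there is $C_\varepsilon$ such that
 $\|p\|_E\le C_\varepsilon e^{\varepsilon k}\|p\|_{L^2(\mu)}$ for all $k$ and all
 $p\in\cP_k$ (the Bernstein--Markov property);
\item[(M2)] $\mu\ge c\,dx$, $c>0$, on some ball contained in $E$.
\end{itemize}
The measure $\mu_E$ is admissible: see \cite{NZ} for (M1) and \cite{Le,BT} for (M2).
So is the normalized Lebesgue measure on a convex body.

\begin{definition}\label{def:sol}
Let $E$ be a Baran body with cometric $g$, let $\mu$ be an admissible measure, and
let
\[
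 L=\sum_{i,j}g^{ij}\partial_i\partial_j+\sum_i b^i\partial_i
\]
with $b^i$ real and continuous on $E^\circ$. The triple $(E,\mu,L)$ is a solution of
the \emph{Baran eigenfunction problem} (a \emph{solution} for short) if, for each
$k$, the orthogonal complement $H_k$ of $\cP_{k-1}$ in $\cP_k\subset L^2(\mu)$ has an
orthonormal basis $\cB_k$ such that $Lp=-\lambda_pp$ on $E^\circ$ for all
$p\in\cB_k$.
\end{definition}

A set $E$ occurs in a solution if and only if it is the state space of a Euclidean
Jordan algebra (Theorem~\ref{th:jordan}).

If the cometric is not required to be that of Baran, one obtains the problem of
diffusion orthogonal polynomials. In dimension $2$ it was solved by Bakry, Orevkov
and Zani \cite{BOZ}, and for weighted degrees by Orevkov \cite{O}. We use two
observations from these papers: the coefficients of $L$ are polynomials of bounded
degree, and they determine the density of $\mu$. The main step of our proof
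(\S\S\ref{sec:gen}--\ref{sec:top}) converts the analytic condition
\eqref{eq:baran} into an algebraic one: the quadratic part of $g^{ij}$ is $-x_ix_j$.
Operators with this leading part were studied in the plane by Krall and Sheffer
\cite{KS}. In \S\ref{sec:jordan} we construct a Jordan algebra from such an
operator.

\section{Some general facts about solutions}\label{sec:gen}

In \S\S\ref{sec:gen}--\ref{sec:top} we fix a solution $(E,\mu,L)$. We set
$\Gamma(f,h)=\sum g^{ij}\partial_if\,\partial_jh$.

\subsection{Polynomial inequalities}
By the definition of $V$, we have $|p(z)|\le\|p\|_E\,e^{kV(z)}$ if $\deg p\le k$.
Together with (M1) this gives
\begin{equation}\label{eq:BW}
 \tfrac1k\log|p(z)|\le V(z)+o(1),\qquad k\to\infty,
\end{equation}
uniformly in $p\in\cB_k$ and $z\in\C^n$.

Baran's inequality \cite{B} states that
$|\partial_vp(x)|\le k\,\delta_E(x,v)\sqrt{1-p(x)^2}$ for $p\in\cP_k$ with
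$\|p\|_E\le1$. (It results from letting $t\to0$ in the inequality
$\frac1k\log|p+\sqrt{p^2-1}|\le V$ at the point $x+itv$.) Thus
\begin{equation}\label{eq:Bern}
 \Gamma(p,p)\le k^2\|p\|_E^2\quad\text{on }E^\circ,\qquad p\in\cP_k.
\end{equation}

We also need the Bernstein--Walsh--Siciak theorem \cite{S}. Let $0<r'<r$. If $f$ is
holomorphic on $D_r=\{V<r\}$, then its distance $d_k(f)$ from the complex
polynomials of degree $\le k$, in the norm $\|\cdot\|_E$, is $O(e^{-kr'})$. By the
uniform boundedness principle on $H^\infty(D_r)$,
\begin{equation}\label{eq:BWS}
 d_k(f)\le C\,e^{-kr'}\sup\nolimits_{D_r}|f|
\end{equation}
with $C$ independent of $f$ and $k$.

\subsection{The coefficients of $L$}
Since $L$ preserves $\cP_1$ and $\cP_2$, the formulas $b^i=Lx_i$ and
$2g^{ij}=L(x_ix_j)-x_ib^j-x_jb^i$ show that $b^i\in\cP_1$ and $g^{ij}\in\cP_2$
(cf.\ \cite{BOZ}, \cite[\S2]{O}). So we consider $L$ and $\Gamma$ on the whole of
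$\C^n$. The operator $L$ is symmetric on polynomials and $L1=0$, hence
\begin{equation}\label{eq:ibp}
 \int\Gamma(p,q)\,d\mu=-\int p\,Lq\,d\mu
\end{equation}
for any polynomials $p,q$. In particular, $\lambda_p\ge0$.

\begin{lemma}\label{lem:lip}
The function $V$ is Lipschitz in a complex neighborhood of each point of $E^\circ$.
\end{lemma}

\begin{proof}
For $a\in\C^n$, let $X_a=\sum a_ig^{ij}\partial_j$ and let $\varphi_a^s$ be the flow of
$X_a$. This vector field raises the degree by at most one. By \eqref{eq:Bern}, there
is $M$ such that $\|X_ap\|_E\le Mk\|p\|_E$ for $|a|\le1$ and any complex polynomial
$p$ of degree $\le k$. If $\|p\|_E\le1$, it follows that
\[
 |X_a^jp(z)|\le M^j\,k(k+1)\cdots(k+j-1)\,e^{(k+j)V(z)}.
\]
Summing the Taylor series in $s$, we obtain
\[
 |p(\varphi_a^s(z))|\le e^{kV(z)}\big(1-Me^{V(z)}|s|\big)^{-k}
\]
for $z$ in a bounded set and $|s|$ small. Hence $V(\varphi_a^1(z))\le V(z)+C|a|$ for
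small $a$. If $x\in E^\circ$, the matrix $g(x)$ is invertible, so
$(z,a)\mapsto(z,\varphi_a^1(z))$ is a local biholomorphism at $(x,0)$. Thus any two
points $z,z'$ near $x$ satisfy $z'=\varphi_a^1(z)$ with $|a|\le C|z-z'|$.
\end{proof}

\subsection{Blow-ups of the extremal function}
We call a point $x\in E^\circ$ \emph{good} if, along some sequence $t\to0+$, the
functions $z\mapsto V(x+tz)/t$ converge to $|\Im z|_x$ locally uniformly on $\C^n$.

\begin{lemma}\label{lem:good}
Almost every point of $E^\circ$ is good.
\end{lemma}

\begin{proof}
Fix $x_0\in\R^n$ and $v\in\R^n\setminus\{0\}$. Let $w(\zeta)=V(x_0+\zeta v)$ and
$I=\{s\in\R: x_0+sv\in E^\circ\}$. The function $w$ is continuous, non-negative and
subharmonic on $\C$, and it has logarithmic growth. Hence its Laplacian $\nu$ is a
finite measure, and its Riesz decomposition in the upper half-plane $\mathbb H$ is
\[
 w(\zeta)=h(\zeta)-\int_{\mathbb H}G(\zeta,\omega)\,d\nu(\omega),\qquad
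 G(\zeta,\omega)=\frac1{2\pi}\log\Big|\frac{\zeta-\bar\omega}{\zeta-\omega}\Big|,
\]
where $h$ is the Poisson integral of $w|_\R$. Since $w=0$ on $I$, the quotient
$h(s+it)/t$ converges locally uniformly on $I$ as $t\to0+$. Set
\[
 F_t(s)=\frac1t\int_{\mathbb H}G(s+it,\omega)\,d\nu(\omega),\qquad
 F(s)=\int_{\mathbb H}\frac{\Im\omega}{\pi|s-\omega|^2}\,d\nu(\omega).
\]
By Fatou's lemma, $\liminf F_t\ge F$. Since
$\int_\R G(s+it,\omega)\,ds=\min(t,\Im\omega)$, we also have
$\int F_t\le\nu(\mathbb H)=\int F$. Therefore
$\int|F-F_t|\le2\int(F-F_t)^+\to0$, and hence $\liminf F_t=F$ almost everywhere.
This means that $w(s+it)/t$ converges in $L^1_{\rm loc}(I)$ to its pointwise upper
limit, which is $|v|_{x_0+sv}$ by \eqref{eq:baran}.

These quotients are locally bounded by Lemma~\ref{lem:lip}. By Fubini's theorem,
$V(x+itv)/t\to|v|_x$ in $L^1_{\rm loc}(E^\circ,dx)$. After a translation by $t\Re z$
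we get $V(x+tz)/t\to|\Im z|_x$ in the same sense, for each $z\in\C^n$. By the
diagonal process we find a sequence $t\to0$ along which the convergence holds for
almost every $x$ and all $z$ in a countable dense set. It is locally uniform in $z$
by Lemma~\ref{lem:lip}.
\end{proof}

\section{The quadratic part of the cometric}\label{sec:top}

\subsection{Eigenfunctions near a good point}
For $p\in\cB_k$, $k\ge1$, we set $\theta_p=\sqrt{\lambda_p}/k$.

\begin{lemma}\label{lem:small}
Let $x$ be a good point and $0<\eta<1$. Then there are $c>0$ and a neighborhood
$U\subset\R^n$ of $x$ such that $\int_Up^2\,d\mu\le e^{-ck}$ for all large $k$ and
all $p\in\cB_k$ with $|\theta_p-1|\ge\eta$.
\end{lemma}

\begin{proof}
After an affine change of variables, $x=0$ and $g(0)$ is the identity matrix. Write
$z=\xi+iy$ and
\[
 V_t(z)=\frac{V(tz)}t,\qquad w(z)=\frac1{kt}\log|p(tz)|.
\]
The number $t$ will be a sufficiently small term of the sequence along which
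$V_t\to|y|$. It is fixed before we let $k\to\infty$. By \eqref{eq:BW} we have
$w\le V_t+o(1)$.

We use the following maximum principle, of a kind familiar in complex microlocal
analysis. Let $D\subset\C^n$ be a bounded open set and let $\Phi$ be a real smooth
function near $\overline D$. \emph{If $w-\Phi$ has a local maximum at $z\in D$, then}
\begin{equation}\label{eq:MP}
 \theta_p^2=-\sum g^{ij}(tz)\zeta_i\zeta_j+O(1/k),\qquad
 \zeta=\nabla_\xi\Phi(z)-i\nabla_y\Phi(z),
\end{equation}
\emph{where the constant depends only on $D$, $\Phi$, $t$.} Indeed, at the point $tz$
we have $\partial_j\log p=k\zeta_j$, and the real Hessian of $\Re\log p$ is bounded
above by $Ck$. This Hessian changes sign when the tangent vector is multiplied by
$i$, hence $\partial_i\partial_j\log p=O(k)$. Now \eqref{eq:MP} follows from
$-\lambda_p=Lp/p=\Gamma(\log p,\log p)+L\log p$.

\smallskip
\emph{Case 1. $\theta_p\ge1+\eta$.} Let $a=1+\eta/2$, $D=\{|z|<1\}$, and
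$\Phi=a\sqrt{|z|^2+\sigma^2}$ where $0<a\sigma<\eta/8$. Then $|\zeta|\le a$, so
\eqref{eq:MP} is impossible if $t$ is small and $k$ is large. Thus $w-\Phi$ attains
its maximum over $\overline D$ on $\partial D$. There $\Phi\ge a$, and
$V_t\le1+\eta/8$ if $t$ is small. Hence $w\le\Phi-\eta/4$ on $D$ for large $k$, and
so $w\le-\eta/8$ in a fixed neighborhood of $0$.

\smallskip
\emph{Case 2. $\theta_p\le1-\eta$.} The set $E$ lies in a cube $[-M,M]^n$, and
$|\Im\zeta|\le\sinh V_{[-1,1]}(\zeta)$ for $\zeta\in\C$. Hence there is $C_0$ such
that $|y|\le C_0$ on $\{V_t<1\}$ for all $t\le1$. Let $a=1-\eta/2$ and
\[
 \Phi=a|y|+\varepsilon|y|^2+2\varepsilon\sqrt{1+|\xi|^2},
\]
where $\varepsilon>0$ is small in terms of $\eta$ and $C_0$. Choose $R$ such that
$R^2>C_0^2+1/\varepsilon$ and $\Phi\ge|y|+\varepsilon$ for $|z|=R$. Then choose $t$ so
small that $|V_t-|y||\le\varepsilon$ for $|z|\le R$.

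On $D=\{|z|<R,\ |y|>\varepsilon\}$, the real part of the first term on the right hand
side of \eqref{eq:MP} is
\[
 |\nabla_y\Phi|^2-|\nabla_\xi\Phi|^2+O(t)\ge a^2-4\varepsilon^2+O(t).
\]
The last expression exceeds $(1-\eta)^2$ if $\varepsilon$ and $t$ are small. So, for
large $k$, the function $w-\Phi$ has no local maximum in $D$. At the remaining points
of the ball $|z|\le R$ we have $V_t\le\Phi$. Therefore
\begin{equation}\label{eq:growth}
 w\le\Phi+o(1)\qquad\text{for }|z|\le R.
\end{equation}

Consider the entire function $f(z)=p(z)\exp\big(-k\varepsilon t^{-1}\sum z_j^2\big)$.
We have
\[
 \tfrac1{kt}\log|f(tz)|=w(z)+\varepsilon(|y|^2-|\xi|^2).
\]
Let $V_t(z)<1$. If $\varepsilon|\xi|^2\ge1$, this quantity is at most
$\varepsilon C_0^2+o(1)$. Otherwise $|z|\le R$ and $|y|\le1+\varepsilon$, and by
\eqref{eq:growth} the quantity is at most $a+O(\sqrt\varepsilon)+o(1)$. Thus, for
$\varepsilon$ small enough and $k$ large,
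\[
 |f|\le e^{kt(1-\eta/4)}\quad\text{on }D_t=\{V<t\}.
\]
By \eqref{eq:BWS} with $r=t$ and $r'=t(1-\eta/8)$, we get
$d_{k-1}(f)\le Ce^{-kt\eta/8}$. Since $p$ is a unit vector orthogonal to $\cP_{k-1}$,
\[
 \int p(\xi)^2e^{-k\varepsilon|\xi|^2/t}\,d\mu(\xi)=\int pf\,d\mu\le Ce^{-kt\eta/8}.
\]
So $\int p^2d\mu$ over the ball $\{\varepsilon|\xi|^2<\eta t^2/16\}$ is at most
$Ce^{-kt\eta/16}$.
\end{proof}

\begin{lemma}\label{lem:count}
There is $c_0>0$ with the following property. For each $\eta\in(0,1)$ there are
infinitely many $k$ such that $|\theta_p-1|<\eta$ for at least $c_0k^{n-1}$ elements
$p$ of $\cB_k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:good} and the differentiation theorem for measures, the ball in
(M2) contains a compact set $F$ of positive Lebesgue measure, consisting of good
points, such that $\mu(B(x,r))\le Cr^n$ for all $x\in F$ and $r>0$. By (M2),
$\mu(F)>0$.

Let $T_m$ be the Chebyshev polynomial of odd degree $m$. Then
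$S_m(s)=T_m(s)/(sT_m'(0))$ is an even polynomial, $S_m(0)=1$, and
$|S_m(s)|\le\min(1,1/|ms|)$ on $[-1,1]$. For $x\in F$, the polynomial
$q(x')=S_m(|x'-x|/\operatorname{diam}E)^n$ belongs to $\cP_{nm}$. We have $q(x)=1$,
and summation over dyadic annuli gives $\int q^2d\mu\le Cm^{-n}$. By the
Cauchy--Schwarz inequality, $\sum_{j\le nm}\sum_{p\in\cB_j}p(x)^2\ge m^n/C$.
Integrating over $F$, we find $c_0>0$ such that
\[
 \sum_{j\le k}\sum_{p\in\cB_j}\int_Fp^2\,d\mu\ge2c_0k^n\qquad\text{for large }k.
\]
Each term is at most $1$. Cover $F$ by finitely many neighborhoods given by
Lemma~\ref{lem:small}. We see that the terms with $|\theta_p-1|\ge\eta$ have a sum
which is bounded independently of $k$. The result follows.
\end{proof}

\subsection{Passing to the leading terms}

\begin{proposition}\label{prop:top}
The polynomials $g^{ij}+x_ix_j$ have degree at most $1$.
\end{proposition}

\begin{proof}
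For $p\in H_k$, let $\hat p$ be its homogeneous part of degree $k$. Denote by
$\|\cdot\|_1$ the sum of the absolute values of the coefficients. For $k\ge1$,
\begin{equation}\label{eq:norms}
 C^{-k}\|\hat p\|_1\le\|p\|_{L^2(\mu)}\le C^k\|\hat p\|_1 .
\end{equation}
The first inequality follows from (M1), the bound $|p|\le\|p\|_Ee^{kV}$, and Cauchy's
estimates. The second one holds because $p$ is the orthogonal projection of $\hat p$
onto $H_k$.

Let $g_2^{ij}$ and $b_1^i$ be the homogeneous parts of $g^{ij}$ and $b^i$ of degrees
$2$ and $1$. Set
\[
 T=\sum g_2^{ij}\partial_i\partial_j+\sum b_1^i\partial_i+\Big(\sum x_i\partial_i\Big)^2.
\]
Then $T\hat p=(k^2-\lambda_p)\hat p$ for $p\in\cB_k$. Let $\eta$ and $k$ be as in
Lemma~\ref{lem:count}, and let $S$ be spanned by the $\hat p$ with $p\in\cB_k$,
$|\theta_p-1|<\eta$. Then $\dim S\ge c_0k^{n-1}$ and, by \eqref{eq:norms},
\begin{equation}\label{eq:upper}
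 \|T^jf\|_1\le C^{2k}(3\eta k^2)^j\|f\|_1,\qquad f\in S,\ j\ge0.
\end{equation}

Suppose that the second order part of $T$ is not zero. We have
\[
 Tx^\alpha=\sum_\gamma\big(q_\gamma(\alpha)+l_\gamma(\alpha)\big)x^{\alpha+\gamma},
\]
where $\gamma\in\mathbb Z^n$, $\sum\gamma_i=0$, $\sum|\gamma_i|\le4$, the $q_\gamma$ are
quadratic forms, and the $l_\gamma$ are linear forms. A term
$x^\beta\partial_i\partial_j$ contributes $\alpha_i\alpha_j$ to $q_{\beta-e_i-e_j}$, so
different terms cannot cancel and some $q_\gamma$ is not zero. Choose weights
$\mathbf w\in\R^n$ such that $\langle\mathbf w,\gamma\rangle$ attains its maximum over
$\{\gamma:q_\gamma\ne0\}$ at a single point $\gamma_0$.

Let $Z$ be the zero set of $q_{\gamma_0}$ in the simplex
$\{\alpha_i\ge0,\ \sum\alpha_i=1\}$. It is a compact null subset of the simplex
(empty if $n=1$). Hence there is $\sigma>0$ such that, for large $k$, fewer than
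$c_0k^{n-1}$ monomials $x^\alpha$ of degree $k$ satisfy $\dist(\alpha/k,Z)\le5\sigma$,
the distance being that of $\ell^1$. So we can choose a non-zero $f\in S$ which
contains none of these monomials. Let $j=\lfloor\sigma k\rfloor$. Each monomial
$x^\alpha$ of $f,Tf,\dots,T^jf$ satisfies $\dist(\alpha/k,Z)\ge\sigma$, and therefore
$|q_{\gamma_0}(\alpha)|\ge c_1k^2$ with $c_1=c_1(\sigma)>0$.

Consider the weighted norm
$\|\sum h_\alpha x^\alpha\|_R=\sum|h_\alpha|R^{\langle\mathbf w,\alpha\rangle}$.
For $h=T^if$, $i\le j$, we obtain
\[
 \|Th\|_R\ge\Big(c_1R^{\langle\mathbf w,\gamma_0\rangle}
   -C'\!\!\sum_{\gamma\ne\gamma_0,\ q_\gamma\ne0}\!\!R^{\langle\mathbf w,\gamma\rangle}
   -O_R(1/k)\Big)k^2\|h\|_R .
\]
If $R$ is fixed large enough, this gives $\|Th\|_R\ge c_2k^2\|h\|_R$, $c_2>0$, for
large $k$. On forms of degree $k$, the norms $\|\cdot\|_R$ and $\|\cdot\|_1$ differ by
a factor at most exponential in $k$. Comparing with \eqref{eq:upper}, we get
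$c_2^{\,j}\le C_2^k(3\eta)^j$. Letting $k\to\infty$ we conclude that
$c_2\le3\eta\,C_2^{1/\sigma}$. But $\sigma$, $c_2$, and $C_2$ do not depend on $\eta$,
which is arbitrarily small. This is a contradiction. Thus $g_2^{ij}+x_ix_j=0$.
\end{proof}

\section{Jordan algebras}\label{sec:jordan}

\subsection{The Baran metric of a state space}
A \emph{Euclidean Jordan algebra} is a finite-dimensional commutative real algebra
$(A,\circ)$ with unit $1$ whose multiplication operators $M_f:h\mapsto f\circ h$ are
self-adjoint for some scalar product and satisfy $[M_f,M_{f\circ f}]=0$. We use the
following facts from \cite[Ch.~III, IV]{FK}.
\begin{itemize}
\item Each $f\in A$ can be written as $\sum\lambda_jc_j$, where $(c_j)$ is a Jordan
 frame, i.e., a system of orthogonal primitive idempotents with sum $1$.
\item For a primitive idempotent $c$, the eigenvalues of $M_c$ belong to
 $\{0,\frac12,1\}$, and the eigenvalue $1$ is simple.
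\item The squares form a closed convex self-dual cone. It is preserved by the
 operators $U_a=2M_a^2-M_{a\circ a}$ and $\exp M_a$.
\end{itemize}
The \emph{state space} of $A$ is
\[
 K(A)=\{x\in A^*:\ x(1)=1,\ x(f\circ f)\ge0\text{ for all }f\in A\}.
\]
It is a convex body in an affine space of dimension $\dim A-1$. The elements of $A$
are the affine functions on this space, and we write $f(x)$ for $x(f)$.

\begin{proposition}\label{prop:state}
The set $K(A)$ is a Baran body. Its cometric is given by
\begin{equation}\label{eq:jordan}
 \Gamma(f,h)=f\circ h-fh,\qquad f,h\in A.
\end{equation}
\end{proposition}

Up to a constant factor, \eqref{eq:jordan} defines the Bures--Helstrom metric of
quantum information theory (see \cite{CJS} for general Jordan algebras). The second
half of the proof below is the measurement argument of Braunstein and Caves
\cite{BC}.

\begin{proof}
A convex body $K$ is regular. By a theorem of Burns, Levenberg, Ma'u and R\'ev\'esz
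\cite{BLMR}, we have $\delta_K(x,v)=1/b^*$, where $b^*$ is the supremum of all $b$
for which there is a curve $r:\R\to K$, trigonometric of degree $\le1$, with $r(0)=x$
and $r'(0)=bv$.

Let $x$ be an interior point of $K(A)$. The form \eqref{eq:jordan} is positive
definite at $x$. The unit vectors of the dual metric are the vectors
$v:h\mapsto(f\circ h)(x)$ with $f(x)=0$ and $(f\circ f)(x)=1$. We must show that
$b^*=1$ for such a vector $v$.

Let $a=\cos\frac\theta2+f\sin\frac\theta2$. Then $r(\theta):h\mapsto(U_ah)(x)$ is a
state because $(U_a1)(x)=(a\circ a)(x)=1$. Since
$U_a=\cos^2\frac\theta2+M_f\sin\theta+U_f\sin^2\frac\theta2$, the curve $r$ is
trigonometric of degree $\le1$, with $r(0)=x$ and $r'(0)=v$. Hence $b^*\ge1$.

Conversely, let $r$ be any such curve with $r'(0)=bv$, and write $f=\sum\lambda_jc_j$.
The functions
\[
 P_j(\theta)=c_j(r(\theta))
 =P_j(0)\cos^2\tfrac\theta2+2P_j'(0)\cos\tfrac\theta2\sin\tfrac\theta2
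  +P_j(\pi)\sin^2\tfrac\theta2
\]
are non-negative, so $P_j'(0)^2\le P_j(0)P_j(\pi)$. Here $P_j(0)=c_j(x)>0$ and
$P_j'(0)=b\lambda_jc_j(x)$. Thus $b^2=b^2\sum\lambda_j^2c_j(x)\le\sum P_j(\pi)=1$.
\end{proof}

\subsection{The algebra of a solution}
Let $(E,\mu,L)$ be a solution. By Proposition~\ref{prop:top}, the formula
$f\circ h=\Gamma(f,h)+fh$ defines a commutative product with unit $1$ on $A=\cP_1$.
We consider the elements of $A$ also as linear functions on $A^*$, and in this role
we denote the element $1$ by $u$. Thus $\R^n=\{u=1\}\subset A^*$.

Let $X_f=\Gamma(f,\cdot)$, and let $Y_f$ be the linear vector field on $A^*$ such that
$Y_fh=f\circ h$ for $h\in A$. In particular, $Y_fu=f$. If $\phi$ is homogeneous of
degree $0$ on $A^*$, then $Y_f\phi=X_f\phi$ on $\R^n$, as one checks for $\phi=h/u$.
Let
\[
 \Omega=\{x\in\R^n: g(x)>0\}
       =\{x\in\R^n:(f\circ f)(x)>0\text{ for all }f\ne0\}.
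\]
This is an open convex set which contains $E^\circ$.

\begin{lemma}\label{lem:density}
We have $E=\overline\Omega$, and $\mu=\rho\,dx$ on $\Omega$ with $\rho$ smooth and
positive. Extend $\rho$ as a homogeneous function of degree $0$. Then there are
$m\in\R$, $\beta>0$, and $\chi\in A^*$ such that
\begin{equation}\label{eq:rho}
 Y_f\log(\rho\,u^{-m})=\chi(f),\qquad Lf=-\beta\Big(f-\int f\,d\mu\Big)
\end{equation}
for all $f\in A$.
\end{lemma}

\begin{proof}
By \eqref{eq:ibp} and polynomial approximation,
$\int X_f\phi\,d\mu=-\int\phi\,Lf\,d\mu$ for any smooth $\phi$. So, in the sense of
distributions,
\[
 X_f\mu=\kappa(f)\mu,\qquad\kappa(f)=Lf-\Div X_f\in A.
\]
On $\Omega$ the fields $X_f$ span the tangent space. Hence this system reads
$\partial_i\mu=\alpha_i\mu$, where $\alpha=\sum\alpha_idx_i$ is a rational $1$-form
regular on $\Omega$. Therefore $\mu$ has a smooth density $\rho$ on $\Omega$, which
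vanishes either everywhere or nowhere. By (M2) it is positive. So $\Omega\subset E$,
whence $E=\overline\Omega$. Moreover, $\alpha=d\log\rho$ is closed
(cf.\ \cite[\S2.3]{O}).

After the homogeneous extension, $\alpha$ is a closed rational form on $A^*$ with
$\alpha(Y_f)=\kappa(f)/u$. We claim that $\kappa(f)\equiv mf\pmod u$ for some constant
$m$. If $\alpha$ has no pole along $\{u=0\}$, this holds with $m=0$. Otherwise write
$\alpha=\alpha_0/u^j$, $j\ge1$, where $\alpha_0$ is regular and non-zero at a generic
point of $\{u=0\}$. The equation $d\alpha=0$ reads
$u\,d\alpha_0=j\,du\wedge\alpha_0$. Hence $\alpha_0=m\,du$ along $\{u=0\}$ for a
non-zero rational function $m$, and on this hyperplane
\[
 u^{j-1}\kappa(f)=\alpha_0(Y_f)=mf.
\]
Thus $j=1$. Since $mf$ is linear for every linear $f$, the function $m$ is constant.
The claim is proven.

So $\kappa(f)=mf+\chi(f)u$, which is the first equation in \eqref{eq:rho}. By
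Proposition~\ref{prop:top}, $\Div X_f+(n+1)f$ is constant. Hence $Lf+\beta f$ is
constant for $\beta=n+1-m$. The constant is determined by $\int Lf\,d\mu=0$, and
$\beta>0$ by \eqref{eq:ibp}.
\end{proof}

\begin{proposition}\label{prop:EJA}
The algebra $A$, with the scalar product $B(f,h)=\int f\circ h\,d\mu$, is a Euclidean
Jordan algebra, and $E=K(A)$.
\end{proposition}

\begin{proof}
The form $B$ is positive definite because $f\circ f=\Gamma(f,f)+f^2$. Let
$A_0=\{f\in A:\int f\,d\mu=0\}$. By \eqref{eq:ibp} and \eqref{eq:rho},
$B(f,h)=(1+\beta)\int fh\,d\mu$ whenever $h\in A_0$. For $f,h,q\in A_0$ we have
\[
 \int q\,\Gamma(f,h)\,d\mu=\frac12\int q\big(L(fh)-fLh-hLf\big)d\mu
 =\frac\beta2\int fhq\,d\mu,
\]
and hence
\begin{equation}\label{eq:cubic}
 B(f\circ h,q)=(1+\beta)(1+\beta/2)\int fhq\,d\mu .
\end{equation}
So the trilinear form $B(f\circ h,q)$ is symmetric on $A_0$. Since $1$ is the unit, it
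is symmetric on $A$. This means that all $M_f$ are self-adjoint.

The Jordan identity is now obtained as in the proof of the Koecher--Vinberg theorem
\cite[Ch.~III]{FK}. Let $f,h\in A_0$ and $W=[X_f,X_h]$. From $X_fq=M_fq-fq$ we get
$Wq=[M_f,M_h]q$ for $q\in A$. For any polynomial $p$,
\[
 \int X_fX_hp\,d\mu=\beta\int fX_hp\,d\mu
 =\int\big(\beta^2fh-\beta\,\Gamma(f,h)\big)p\,d\mu .
\]
This is symmetric in $f$ and $h$, so $\int Wp\,d\mu=0$. Let $q\in A_0$. Then
$Wq\in A_0$ and $\int q^2\,Wq\,d\mu=\frac13\int W(q^3)\,d\mu=0$. By \eqref{eq:cubic},
\[
 0=B\big([M_f,M_h]q,\,q\circ q\big)=B\big(h,\,[M_q,M_{q\circ q}]f\big).
\]
The first expression is unchanged when constants are added to $f$ or $h$, and the
second one when a constant is added to $q$. The two expressions are equal for all
$f,h,q\in A$. Hence $[M_q,M_{q\circ q}]=0$ for all $q\in A$. Finally,
$E=\overline\Omega=K(A)$.
\end{proof}

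\section{Solution of the Baran eigenfunction problem in $\R^n$}\label{sec:sol}

\begin{theorem}\label{th:jordan}
A set $E\subset\R^n$ occurs in a solution $(E,\mu,L)$ of the Baran eigenfunction
problem if and only if it is affinely equivalent to the state space of a Euclidean
Jordan algebra of dimension $n+1$.
\end{theorem}

\begin{proof}
The necessity is Proposition~\ref{prop:EJA}. Conversely, $K(A)$ is a Baran body by
Proposition~\ref{prop:state}. Take the normalized Lebesgue measure and
$L=\sum\partial_ig^{ij}\partial_j$. By \eqref{eq:jordan}, $L$ preserves each $\cP_k$.
The flow of $X_f$ is the projectivization of the dual of $\exp tM_f$, so it preserves
$K(A)$. Hence $\int_{K(A)}\Div(pX_f)\,dx=0$ for any polynomial $p$. It follows that
$L$ is symmetric on polynomials. So it preserves each $H_k$ and has an orthonormal
eigenbasis there.
\end{proof}

\begin{theorem}\label{th:main}
Let $E\subset\R^n$ be a Baran body. The following conditions are equivalent:
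\begin{itemize}
\item[(i)] $(E,\mu_E,\Delta)$ is a solution, i.e., Piazzon's conjecture holds for $E$;
\item[(ii)] $(E,\mu,\Delta)$ is a solution for some admissible measure $\mu$;
\item[(iii)] $E$ is an ellipsoid or a simplex.
\end{itemize}
\end{theorem}

\begin{proof}
All the notions involved are affinely invariant, so (iii)$\Rightarrow$(i) is
\cite[Theorems 1 and 2]{P}. The implication (i)$\Rightarrow$(ii) is trivial.

Assume (ii). Let $A$, $B$, $\rho$, $m$ be as in \S\ref{sec:jordan}. We have
\[
 Lf=\Div X_f+X_f\log\rho,\qquad \Delta f=\Div X_f-\tfrac12X_f\log\det g .
\]
Since $L=\Delta$, the density $\rho$ is proportional to $(\det g)^{-1/2}$. Identify
$A^*$ with $A$ by means of $B$, so that $u(x)=B(x,1)$ and $Y_f(x)=f\circ x$. For
$x\in\R^n$, the bilinear form $(f\circ h)(x)=B(M_xf,h)$ has determinant $\det g(x)$ in
the basis $1,x_1,\dots,x_n$. Therefore, on the cone over $\Omega$,
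\[
 \rho=\mathrm{const}\cdot u^{(n+1)/2}(\det M_x)^{-1/2}.
\]
Set $N=n+1-2m$. By \eqref{eq:rho}, the function $\log(u^{-N}\det M_x)$ has a constant
derivative along each field $Y_f$.

Let $c$ be a primitive idempotent. Let $N_c$ be the multiplicity of the eigenvalue
$\frac12$ of $M_c$, and let $a=B(c,1)$. Since $c$ and $1-c$ are non-zero idempotents,
$0<a<1$. The curve $x=1+(s-1)c$, $s=e^t$, is a trajectory of $Y_c$ in the cone over
$\Omega$. Along it
\[
 \det M_x=s\Big(\frac{1+s}2\Big)^{N_c},\qquad u=1-a+as.
\]
Thus $(1+s)^{N_c}(1-a+as)^{-N}$ is a constant multiple of a power of $s$. Comparing
the poles of the logarithmic derivatives, we see that $N_c=N$ and, if $N\ne0$, that
$a=\frac12$. The number $N$ does not depend on $c$.

\smallskip
\emph{Case 1. $N=0$.} Let $(c_j)$ be a Jordan frame. The operators $M_{c_j}$ are
projections onto the lines $\R c_j$, and their sum is the identity. Hence
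$A=\R^{n+1}$ and $E$ is a simplex.

\smallskip
\emph{Case 2. $N\ne0$.} Then $B(c,1)=\frac12$ for every primitive idempotent $c$.
Since $B(1,1)=1$, each Jordan frame has two elements. For
$x=\lambda_1c_1+\lambda_2c_2$ we have $u(x)=\frac12(\lambda_1+\lambda_2)$ and
$B(x,x)=\frac12(\lambda_1^2+\lambda_2^2)$. Hence
$E=\{u(x)=1,\ B(x,x)\le2\}$, which is an ellipsoid.
\end{proof}

\begin{remark}
If the equilibrium measure is kept, a drift does not give new cases either. Indeed,
if $(E,\mu_E,L)$ is a solution, then $E$ is convex by Theorem~\ref{th:jordan}. For a
convex body, the density of $\mu_E$ at $x$ is proportional to the volume of the dual
unit ball of $\delta_E(x,\cdot)$, see \cite{BLMR}. So $\rho$ is proportional to
$(\det g)^{-1/2}$, and $L=\Delta$.
\end{remark}

\section{Baran bodies which are not Einstein}\label{sec:ex}

\subsection{The circular cone}
The Bures metric on density matrices is known to have non-constant scalar curvature
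in general \cite{D}. The following state space is a simpler example.

\begin{theorem}\label{th:cone}
For $n\ge3$, the cone $E=\{(s,y)\in\R\times\R^{n-1}:|y|\le s\le1\}$ is a Baran body.
Its metric is not Einstein, and its Laplacian does not preserve polynomials.
\end{theorem}

\begin{proof}
The cone is the state space of the direct sum of $\R$ and a spin factor. This algebra
has the basis $1,s,y_1,\dots,y_{n-1}$ with $s\circ s=s$, $s\circ y_i=y_i$,
$y_i\circ y_j=\delta_{ij}s$. Set $w=y/s$. By Proposition~\ref{prop:state},
\[
 \Gamma(s,s)=s(1-s),\qquad\Gamma(s,w_i)=0,\qquad
 \Gamma(w_i,w_j)=(\delta_{ij}-w_iw_j)/s .
\]
With $s=\sin^2(r/2)$, the metric is the warped product $dr^2+\sin^2(r/2)\,g_0$, where
$g_0$ is the metric of the unit hemisphere of dimension $n-1$. The eigenvalues of its
Ricci tensor in the radial and the tangential directions are
\[
 \frac{n-1}4\qquad\text{and}\qquad\frac{n-1}4+\frac{3(n-2)}{4s}.
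\]
Further, $\Delta s=\frac n2-\frac{n+1}2s$ and $\Delta w_i=-(n-1)w_i/s$. Hence
\[
 \Delta y_i=-\frac{n+1}2\,y_i-\frac{n-2}2\,\frac{y_i}s .\qedhere
\]
\end{proof}

The same cometric appears in Xu's operator on the cone \cite{X}, which has polynomial
eigenfunctions for the weights $(1-s)^a(s^2-|y|^2)^b$. The equilibrium density is not
of this form, because $\det g=s^{n-2}(1-s)(s^2-|y|^2)$.

\subsection{A planar example as an image of the sphere}
Let $\mathbb S^3$ be the unit sphere in $\C^2$. The mapping
$\Phi(a_1,a_2)=\big(|a_1|^2,\Re(a_1^2\bar a_2)\big)$ sends it onto the domain
\[
 Q=\{(X,Y):\ X\ge0,\ Y^2\le X^2(1-X)\}
\]
bounded by the loop of a nodal cubic. This realization of $Q$ is taken from
\cite[\S4.8]{BOZ} and \cite[\S7]{O}. The fibers of $\Phi$ are the orbits of the group
generated by the conjugation and by the rotations
$(a_1,a_2)\mapsto(e^{it}a_1,e^{2it}a_2)$. Put
$(a_1,a_2)=(e^{i\theta_1}\cos\phi,\,e^{i\theta_2}\sin\phi)$ and
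$\psi=2\theta_1-\theta_2$. Then the quotient metric on $Q^\circ$ is
\begin{equation}\label{eq:quot}
 d\phi^2+f(\phi)^2d\psi^2,\qquad
 f(\phi)=\frac{\sin\phi\,\cos\phi}{\sqrt{1+3\sin^2\phi}} .
\end{equation}
Its curvature $-f''/f$ is not constant. Indeed, if it were a constant $K$, then
$f'^2+Kf^2$ would be constant, whereas $f(0)=f(\pi/2)=0$, $f'(0)=1$, and
$f'(\pi/2)=-\frac12$.

The components of $\Phi$ have degrees $2$ and $3$. To pass to the usual degree, we use
the mapping $P(x_1,x_2)=(x_1^2-1,\;x_2^3-3x_2)$. Each point of $Q$ has six simple
preimages in $\C^2$, and all of them are real.

\begin{theorem}\label{th:plane}
The set $E=P^{-1}(Q)\subset\R^2$ is a Baran body whose metric is the pull-back of
\eqref{eq:quot} by $P$. In particular, its curvature is not constant.
\end{theorem}

\begin{proof}
The set $E$ is semialgebraic and is the closure of its interior, hence it is regular
\cite{Pl}. The complexified sphere is $\Sigma=\{a_1b_1+a_2b_2=1\}\subset\C^4$, where
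$b_j=\bar a_j$ on $\mathbb S^3$. The mapping $\Phi$ extends to it by $X=a_1b_1$,
$Y=\frac12(a_1^2b_2+b_1^2a_2)$. In the complexified Euclidean coordinates, each point
of $\Sigma$ is $z=x\cosh\tau+iv\sinh\tau$ with orthonormal $x,v\in\R^4$ and
$\tau\ge0$. We have
\[
 2\cosh2\tau=|a_1|^2+|a_2|^2+|b_1|^2+|b_2|^2,\qquad
 \tau=\max\log|(e-ie')\cdot z|,
\]
the maximum being over orthonormal pairs $e,e'$. So $\tau$ is plurisubharmonic and
locally Lipschitz. For $X\ne0,1$, let $W(X,Y)$ be the minimum of $\tau$ on
$\Phi^{-1}(X,Y)$. Let us show that $V_E=W\circ P$ wherever the right hand side is
defined.

The function $z\mapsto\max\{V_E(\zeta):P(\zeta)=\Phi(z)\}$ is plurisubharmonic on
$\Sigma$, vanishes on $\mathbb S^3$, and is at most $\tau+O(1)$. By the maximum
principle on the complexified great circles, it is at most $\tau$. Thus
$V_E\le W\circ P$.

For $X\ne0,1$, the fiber $\Phi^{-1}(X,Y)$ consists of the points
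\[
 (a_1,b_1,a_2,b_2)=\big(\sigma,\ X/\sigma,\ (1-X)\sigma^2/m,\ m/\sigma^2\big),
 \qquad\sigma\in\C^*,
\]
where $m$ is a root of $m^2-2Ym+X^2(1-X)$. The symmetry $a\leftrightarrow b$ preserves
$\tau$ and exchanges $m$ with the other root $m'$. Since $\tau$ does not depend on
$\arg\sigma$, Kiselman's minimum principle \cite{Ki} shows that $\min_\sigma\tau$ is
plurisubharmonic in $(X,m)$. Hence $W$ is plurisubharmonic.

Let $R=C(1+|X|^{1/2}+|Y|^{1/3})$, with $C$ so large that $|X|,|1-X|\le R^2$ and
$|m|,|m'|\le R^3$. If $|\sigma|^2=\max(|X|^2/R^2,\,|m|/R)$, then all four coordinates
above have modulus at most $R$. So $W\circ P\le\log(1+|\zeta|)+O(1)$, and $W\circ P$
extends to a plurisubharmonic function on $\C^2$ of logarithmic growth. It vanishes on
$E$ outside a pluripolar set. Therefore $W\circ P\le V_E$ (see \cite[Ch.~5]{Kl}).

Now let $x\in\mathbb S^3$ with $\Phi(x)\in Q^\circ$. Let $J$ be the generator of the
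rotations, and let $v$ be a unit tangent vector at $x$ orthogonal to $Jx$. Put
$z(t)=x\cosh t+iv\sinh t$, $t>0$. On the $\C^*$-orbit of $z(t)$, the function
$\cosh2\tau$ is convex in $\log|\sigma|$. Its derivative at $z(t)$ is proportional to
$\langle Jx,v\rangle=0$. Hence $W(\Phi(z(t)))=t$ for small $t$. Near $\Phi(x)$ the root
$m$ is holomorphic and the minimizing $\sigma$ stays in a compact set, so $W$ is
Lipschitz there. Since $\Phi(z(t))=\Phi(x)+it\,d\Phi(v)+O(t^2)$, we obtain
\[
 \lim_{t\to0+}\frac1t\,W\big(\Phi(x)+it\,d\Phi(v)\big)=1 .
\]
The vectors $d\Phi(v)$ are the unit vectors of the metric \eqref{eq:quot}, and $P$ is a
local biholomorphism near $E$. The result follows.
\end{proof}

\end{document}
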